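\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bx}{\hfill\rule{6pt}{6pt}\medskip}
\begin{document}

\title{Optimal inequalities for Jeffreys and Jensen-Shannon type divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Furuichi and Mitroi bounded the Jensen-Shannon-Tsallis
divergence $JS_r$ by a function of the Jeffreys-Tsallis divergence $J_q$ when
$r\le q$. In this paper, we find the best possible upper and lower bounds for
all $r,q>0$. The upper bound is strictly smaller than theirs, and it has three
different forms in three explicit regions of the parameters. We also settle
their open problem on dual symmetric divergences. There is a constant $r_*$
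with $0.78\le r_*<0.82$ such that the proposed inequality is true for
$0\le r\le r_*$ and for $1<r\le2$, and false for $r_*<r<1$.
\vspace{3mm}

\textbf{Keywords : } Tsallis relative entropy, Jeffreys divergence,
Jensen-Shannon divergence, joint range, dual symmetric divergence
\vspace{3mm}

\textbf{2020 Mathematics Subject Classification : } 94A17 and 26D15

\section{Introduction}

The statistics of Tsallis \cite{Tsa} is built on the function
$\ln_q x\equiv(x^{1-q}-1)/(1-q)$ and its inverse
$\exp_q x\equiv\{1+(1-q)x\}^{1/(1-q)}$, defined when $1+(1-q)x>0$. For
probability distributions $\p=\{p_1,\dots,p_n\}$ and $\rr=\{r_1,\dots,r_n\}$
with positive entries, the Tsallis relative entropy is
\[
D_q(\p\|\rr)\equiv-\sum_{j=1}^np_j\ln_q\frac{r_j}{p_j}.
\]
Formulas at the order $1$ are understood as limits. With
$\mathbf m=(\p+\rr)/2$, the Jeffreys-Tsallis and Jensen-Shannon-Tsallis
divergences are
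\[
J_q\equiv D_q(\p\|\rr)+D_q(\rr\|\p),\qquad
JS_r\equiv\tfrac12D_r(\p\|\mathbf m)+\tfrac12D_r(\rr\|\mathbf m).
\]
Extending inequalities of Lin \cite{Lin} and Crooks \cite{Cro}, Furuichi and
Mitroi \cite[Theorem 3.5]{FM} proved
\begin{equation}\label{FM}
JS_r\le\min\left\{-\ln_r\frac{1+\exp_q(-J_q/2)}2,\ \frac14J_{\frac{1+r}2}\right\}
\qquad(0\le r\le q).
\end{equation}

Several related estimates are known. Taneja \cite{Tan} obtained linear
inequalities between the two families, among them $JS_1\le J_1/8$, by bounding
a quotient of second derivatives. Furuichi and Minculete \cite{FMin} showed
$JS_q\le J_q/4$, and \cite[Appendix C]{FED} compares $JS_1$ with $J_1$ through
the triangular discrimination. By a theorem of Harremo\"es and Vajda
\cite{HV}, the joint range of two $f$-divergences is the convex hull of their
range on two-point distributions (see also \cite{GSS}), but this hull has to be
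computed case by case. Optimal bounds are known between $JS_1$ and $D_1$
\cite{DGW}, and for a symmetric divergence with given total variation
\cite{Gil,Sas}. Closest to our Theorem \ref{main} is the result of Nishiyama
\cite{Nis}, who gave a sufficient condition for a symmetric binary pair to be
extremal when the triangular discrimination, that is $JS_2$, is given.

Furuichi and Mitroi also introduced the dual symmetric divergences
\[
J_r^{(ds)}\equiv D_r(\p\|\rr)+D_{2-r}(\rr\|\p),\qquad
JS_r^{(ds)}\equiv\tfrac12D_r(\p\|\mathbf m)+\tfrac12D_{2-r}(\rr\|\mathbf m).
\]
They asked \cite[Open problem 3.14]{FM} for which
$r\in[0,2]\setminus\{1\}$ one has
\begin{equation}\label{OP}
JS_r^{(ds)}\le-\ln_r\frac{1+\exp_r(-J_r^{(ds)}/2)}2 .
\end{equation}
We say that (\ref{OP}) \emph{holds} for an order $r$ if it is true for all
pairs for which its right side is defined. The note \cite{PPS} gives further
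bounds for these divergences and may bear on this question. We could not
consult it, so we claim no priority for individual values of $r$.

In this paper, we replace (\ref{FM}) by the optimal bounds for all $r,q>0$
(Theorem \ref{main}), and we describe the whole set of orders for which
(\ref{OP}) holds (Theorems \ref{above} and \ref{below}).

\section{Divergences as mean values}

Let $t$ be the random variable which takes the value
$(p_j-r_j)/(p_j+r_j)$ with probability $m_j=(p_j+r_j)/2$. Then $\E t=0$.
Conversely, every finitely supported law on $(-1,1)$ with mean zero arises
from a pair $\p,\rr$. We always write
\[
x=1+t,\qquad y=1-t,\qquad z=\log(x/y),\qquad h=\log2 .
\]
Since $p_j=m_jx$ and $r_j=m_jy$, we have $JS_r=\E\varphi(t)$ and
$J_q=\E\psi(t)$ with the even functions
\[
\varphi(t)=\frac{x^r+y^r-2}{2(r-1)},\qquad
\psi(t)=\frac{x^qy^{1-q}+y^qx^{1-q}-2}{q-1}.
\]
These are the values of $JS_r$ and $J_q$ on the \emph{symmetric binary pair}
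$\p=\{x/2,y/2\}$, $\rr=\{y/2,x/2\}$. Both functions vanish to first order at
$0$, and with $u=z/2$,
\begin{equation}\label{second}
\varphi''=r\cosh^{2-r}u\,\cosh((2-r)u),\qquad
\psi''=8q\cosh^3u\,\cosh((2q-1)u).
\end{equation}
Hence for $r,q>0$ they increase on $[0,1)$, to the limits
\[
\bar S=\frac{2^{r-1}-1}{r-1},\qquad
\bar J=\begin{cases}2/(1-q),&q<1,\\ \infty,&q\ge1.\end{cases}
\]
We define $f:[0,\bar J)\to[0,\bar S)$ by $f(\psi(t))=\varphi(t)$. Note that
$f'(0)=r/(8q)$. The next reduction is the one behind \cite{Gil,Sas,Nis}.

\begin{Lem}\label{hull}
The set of all values of $(J_q,JS_r)$ is the convex hull of the graph of $f$.
\end{Lem}

\textit{Proof}: Each value is a mean of points $(\psi(|t|),\varphi(|t|))$ of
the graph. Each finite mean of such points is obtained from a symmetric law of
$t$. \bx

\section{Jeffreys and Jensen-Shannon type divergences}

\subsection{Tsallis type divergences}

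We divide the quadrant $r,q>0$ into three regions:
\[
\text{(I)}\ \ r^2-5r+3\le(2q-1)^2,\qquad
\text{(II)}\ \ r\le\min\{q,1-q\},\qquad
\text{(III)}\ \ \text{the rest}.
\]

\begin{Lem}\label{shape}
The function $f$ is strictly concave in (I) and strictly convex in (II). In
(III) it is first strictly convex and then strictly concave, and
$f'(J)\to0$ as $J\to\bar J$.
\end{Lem}

\textit{Proof}: Put $\rho=\varphi''/\psi''$, $a=|2-r|$, $b=|2q-1|$ and
$T_c(u)=c\tanh(cu)$. By (\ref{second}),
\[
\frac{\mathrm d\log\rho}{\mathrm du}=T_a-(1+r)T_1-T_b\qquad(u>0).
\]
Region (I) is $a^2\le1+r+b^2$, and region (II) is $a\ge1+r+b$. If
$a\le\max\{1,b\}$, we are in (I), and the derivative is negative because $T_c$
increases with $c$.

Let $a>\max\{1,b\}$. For $0<c<a$ the quotient $T_c/T_a$ increases in $u$, since
its logarithmic derivative is $2c/\sinh(2cu)-2a/\sinh(2au)>0$. Therefore
$T_a^{-1}\,\mathrm d\log\rho/\mathrm du$ decreases strictly from
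$(a^2-1-r-b^2)/a^2$ to $(a-1-r-b)/a$. So $\rho$ decreases in (I) and increases
in (II). In (III) it first increases and then decreases to $0$.

Now $f'(\psi(t))=\varphi'/\psi'$, so $f''$ has the sign of
$k=\rho\psi'-\varphi'$. We have $k(0)=0$ and $k'=\rho'\psi'$, which settles
(I) and (II). In (III), $k$ first increases and then decreases. Moreover
$\psi'\to\infty$ as $t\to1$, so $f'\to0$ by l'H\^opital's rule. Thus $k$ does
change its sign, exactly once. \bx

In (III) the function $Jf'(J)-f(J)$ starts at $0$, increases and then
decreases. It becomes negative, because $f'\to0$ when $\bar J<\infty$ and
$f(J)/J\to0$ when $\bar J=\infty$. Let $J_*$ be its only positive zero. If
moreover $q<1$, the function $f(J)+f'(J)(\bar J-J)$ first increases and then
decreases to $\bar S$. Let $J_\circ$ be the least $J\ge0$ at which it is at
least $\bar S$.

Our main result is the following.

\begin{The}\label{main}
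For all $r,q>0$ we have
\[
L(J_q)\le JS_r\le U(J_q),
\]
where
\[
U(J)=\begin{cases}
f(J)&\text{in (I)},\\
\bar SJ/\bar J&\text{in (II)},\\
f(J_*)J/J_*&\text{in (III), for }J\le J_*,\\
f(J)&\text{in (III), for }J\ge J_*.
\end{cases}
\]
For $q\ge1$, $L=0$. For $q<1$, $L(J)=\bar SJ/\bar J$ in (I) and $L=f$ in (II),
while in (III) the graph of $L$ follows that of $f$ up to $J_\circ$ and then
runs straight to $(\bar J,\bar S)$.

Every point strictly between the graphs of $L$ and $U$ is a value of
$(J_q,JS_r)$, so neither bound can be improved at any $J$. The upper bound is
attained by symmetric binary pairs in (I), and on at most three points in
(III).
\end{The}

\textit{Proof}: By Lemma \ref{hull}, the values of $(J_q,JS_r)$ lie between the
greatest convex minorant and the least concave majorant of $f$, and they
include all points strictly between them. We read off these envelopes from
Lemma \ref{shape}. In (I) and (II), one envelope is $f$, and for
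$\bar J<\infty$ the other is the chord from $(0,0)$ to $(\bar J,\bar S)$. In
(III), the majorant begins with the tangent through the origin, which touches
the graph at $J_*$. If $q<1$, the minorant ends with the supporting line
through $(\bar J,\bar S)$, which touches the graph at $J_\circ$. If $q\ge1$, a
convex minorant is bounded above on $[0,\infty)$, hence nonincreasing, hence at
most $f(0)=0$.

Finally, the linear part of $U$ in (III) is attained by symmetric laws on
$\{0,\pm t_*\}$, where $\psi(t_*)=J_*$. \bx

\begin{Cor}
(i) For $0<r\le q$ and $0<J<\bar J$,
\[
U(J)<F(J)\equiv-\ln_r\frac{1+\exp_q(-J/2)}2 .
\]
(ii) The best constant in $JS_r\le CJ_q$ is $r/(8q)$ in (I), $\bar S/\bar J$ in
(II) and $f(J_*)/J_*$ in (III). In particular, the inequalities
\[
JS_r\le\frac18J_r\qquad\text{and}\qquad
JS_r\le\frac r{4(1+r)}J_{\frac{1+r}2}
\]
hold for all pairs if and only if $r\ge2/3$ and $r\ge3/5$, respectively.
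\end{Cor}

\textit{Proof}: (i) The second derivative computed in \cite[Lemma 3.3]{FM}
shows that $F$ is strictly concave on its whole domain. For $0<t<1$, the number
$\varphi(t)$ is the mean, with weights $x/2$ and $y/2$, of the values of $F$ at
the distinct points $-2\ln_q(y/x)$ and $-2\ln_q(x/y)$. The mean of these points
is $\psi(t)$. Thus $f<F$ on $(0,\bar J)$, and the chords of $f$ also lie
strictly below $F$.

(ii) The best constant is $U'(0)$. It equals $f'(0)=r/(8q)$ in (I) and is
larger elsewhere. For $q=r$ condition (I) reads $(3r-2)(r+1)\ge0$, and for
$q=(1+r)/2$ it reads $5r\ge3$. \bx

\begin{Rem}\rm
For $r=q=1$ we obtain
\[
JS_1\le\frac{1+t}2\log(1+t)+\frac{1-t}2\log(1-t),
\quad\text{where}\quad 2t\log\frac{1+t}{1-t}=J_1 .
\]
This is below both $J_1/8$ and the bound of Crooks. As $J_1\to\infty$, its
distance from $\log2$ is asymptotic to $\frac12J_1e^{-J_1/2}$, against
$e^{-J_1/2}$ for the bound of Crooks. For $r=q=2$ we obtain
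$JS_2\le J_2/(8+J_2)$, which also follows from \cite{Nis}, whereas the first
term of (\ref{FM}) is $J_2/(4+J_2)$. Since $D_{2-r}\le D_r$ for $1<r\le2$, we
also get $JS_r^{(ds)}\le U(J_q)$ for these orders. This sharpens
\cite[Theorem 3.11]{FM}.
\end{Rem}

\subsection{Dual symmetric divergences of order greater than one}

We turn to (\ref{OP}). Let $\sigma=|r-1|\in(0,1)$ and put
\[
Y=\Big(\frac xy\Big)^\sigma,\quad \omega=y^{-\sigma}-x^\sigma\ge0,\quad
\Phi=\frac{x^{1+\sigma}-y^{1-\sigma}}2-t,\quad \Psi=2t(Y-1).
\]
For $r=1+\sigma$ we have $\sigma JS_r^{(ds)}=\E\Phi$ and
$\sigma J_r^{(ds)}=\E\Psi$. The same is true for $r=1-\sigma$ after exchanging
$\p$ and $\rr$. So (\ref{OP}) means $\E\Phi\le H(\E\Psi)$ for $r=1+\sigma$, and
$\E\Phi\le G(\E\Psi)$ whenever $\E\Psi<2$ for $r=1-\sigma$, where
\[
H(\xi)=\Big(\frac{1+(1+\xi/2)^{-1/\sigma}}2\Big)^{-\sigma}-1,\qquad
G(\xi)=1-\Big(\frac{1+(1-\xi/2)^{1/\sigma}}2\Big)^{\sigma}.
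\]
We set $G(\xi)=1-2^{-\sigma}$ for $\xi\ge2$. Both functions are concave and
nondecreasing, as is seen from the parametrizations
\begin{equation}\label{par}
\begin{aligned}
H(2(Y-1))&=x^\sigma-1,& H'(2(Y-1))&=y^{1+\sigma}/4&&(t\ge0),\\
G(2(1-Y))&=1-y^{-\sigma},& G'(2(1-Y))&=x^{1-\sigma}/4&&(t\le0).
\end{aligned}
\end{equation}
We shall use the identities
\begin{equation}\label{id}
\Phi=t(x^\sigma-1)-\frac y2\,\omega=t(y^{-\sigma}-1)-\frac x2\,\omega .
\end{equation}
The second one gives
\begin{equation}\label{neg}
\Phi<|t|\,G(2(1-Y))\le G(\Psi)\qquad(-1<t<0).
\end{equation}

In this subsection we fix $s\in(0,1)$ and write
\[
\alpha=1+\sigma,\quad\theta=1-s,\quad w=\theta^\sigma,\quad
\lambda=\frac{\theta w}4,\quad
\mu=\begin{cases}\sigma\theta(1-w^2)/\alpha,&w\ge0.3,\\0,&w<0.3.\end{cases}
\]
By (\ref{par}), the maxima of $H(\xi)-\lambda\xi$ and $G(\xi)-\lambda\xi$ over
$\xi\ge0$ are
\[
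H^*=\frac{(1+s)^\alpha+(1-s)^\alpha}2-1,\qquad
G^*=1-\frac{\theta w+(2-\theta')^{1-\sigma}}2,
\]
where $\theta'=\theta^{\alpha/(1-\sigma)}$. Two lemmas are needed.

\begin{Lem}\label{N}
We have $G^*\le H^*+\mu$.
\end{Lem}

\textit{Proof}: Since $\theta'\le\theta w^2$ and $2^{-\sigma}\ge1/\alpha$, the
mean value theorem gives
\[
(2-\theta')^{1-\sigma}\ge(1+s)^{1-\sigma}+\frac{1-\sigma}\alpha\,\theta(1-w^2).
\]
Next, $x\log^2x\ge y\log^2y$ for $0\le t<1$. Indeed, the difference vanishes at
$0$ and has the derivative
$\log^2x+\log^2y+2\log(xy)\ge z^2/2-4\log\cosh(z/2)\ge0$. Hence
\[
(1+s)^{1+\sigma}+(1+s)^{1-\sigma}\ge2(1+s)+\sigma^2(1+s)\log^2(1+s)
\ge4-2\theta+\theta\log^2w .
\]
Combining the two estimates, we find
\[
\frac{2(H^*-G^*)}\theta\ge\log^2w-2(1-w)+\frac{1-\sigma}\alpha(1-w^2).
\]
As $\log^2w\ge(1-w)^2$, the right side is at least $-2\sigma(1-w^2)/\alpha$.
For $w<0.3$ it is positive, because $\log^2w-2(1-w)$ decreases on $(0,0.3]$ and
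$\log^20.3>1.4$. \bx

\begin{Lem}\label{P}
For $0<t<1$ we have $\Phi-\lambda\Psi\le H^*-\mu t$.
\end{Lem}

\textit{Proof}: By (\ref{id}),
\[
M(t)\equiv\frac{H^*-\Phi+\lambda\Psi}t=\frac yt\Big(H^*+\frac\omega2\Big)+R(t),
\qquad R(t)=H^*+2\lambda(Y-1)-(x^\sigma-1).
\]
By (\ref{par}), $R\ge0$ and $R(s)=0$. So $M\ge0$, and we may assume $w\ge0.3$.
Taylor's formula gives $H^*\ge\sigma\alpha s^2/2$, whence
\[
M(t)\ge ys\sqrt{\sigma\alpha\,\omega(t)/t^2}+R(t).
\]
The function $\omega/t^2=x^\sigma\{(1-t^2)^{-\sigma}-1\}/t^2$ increases. The
function
\[
\frac{y^2\omega}{t^2}=yx^{\sigma-1}\,\frac{(1-t^2)^{1-\sigma}-(1-t^2)}{t^2}
\]
decreases, since the last numerator is concave in $t^2$ and vanishes at $0$.
Put $\beta=\sqrt{\alpha\,\omega(s)/\sigma}$. For $t\le s$ it follows that
$M\ge\sigma\theta\beta$. For $t\ge s$ we use
$R'=\sigma x^{\sigma-1}\{(\theta/y)^\alpha-1\}$ and Bernoulli's inequality:
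\[
M\ge\sigma y\beta+\sigma\alpha\int_y^\theta\big(\sqrt{\theta/v}-1\big)\,\mathrm dv
=\sigma\big\{y\beta+\alpha(\sqrt\theta-\sqrt y)^2\big\}.
\]
In both cases $M\ge\sigma\theta/(1/\beta+1/\alpha)$, in the second by the
Cauchy-Schwarz inequality. It remains to show
$1/\beta+1/\alpha\le\alpha/(1-w^2)$.

From $(1+s)^\sigma+(1-s)^\sigma\le2$ we get $\omega(s)\ge(1-w)^2/w$. So it
suffices that $(1+w)\sqrt{\sigma\alpha w}\le\alpha^2-1+w^2$. This is true,
because $\alpha\le2$ and $(1+w)^2\le6w$ on $[0.3,1]$ give
\[
\alpha^2-1+w^2\ge2w\sqrt{\sigma(\alpha+1)}\ge w\sqrt{6\sigma\alpha}
\ge(1+w)\sqrt{\sigma\alpha w}.
\]
\bx

\begin{The}\label{above}
The inequality (\ref{OP}) holds for $1<r\le2$.
\end{The}

\textit{Proof}: For $t\le0$, (\ref{neg}) and Lemma \ref{N} yield
$\Phi-\lambda\Psi\le|t|G^*\le H^*-\mu t$. By Lemma \ref{P} the same bound is
valid for $t>0$. Taking means, we get $\E\Phi\le H^*+\lambda\E\Psi$. If
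$\p\ne\rr$, we can choose $s$ so that $\lambda=H'(\E\Psi)$, and then the right
side is $H(\E\Psi)$. The case $\p=\rr$ is trivial, and $r=2$ follows by
continuity. \bx

\subsection{Dual symmetric divergences of order less than one}

Let $B(\xi)$ be the maximum of $\E\Phi$ over all laws on $[-1,1]$ with
$\E t=0$ and $\E\Psi\le\xi$, where $\Psi(1)=\infty$. By weak compactness the
maximum exists and $B$ is upper semicontinuous. Clearly $B$ is concave and
$B(0)=0$. We have
\begin{equation}\label{delta}
\Phi=\sinh(\sigma h)+dt-\delta,\qquad
\delta=\frac x2(2^\sigma-x^\sigma)+\frac y2(y^{-\sigma}-2^{-\sigma}),
\end{equation}
with $d=\cosh(\sigma h)-1$. The function $\delta$ is positive on $(-1,1)$ and
vanishes at $\pm1$. Thus $B(\xi)<\sinh(\sigma h)=\lim_{\xi\to\infty}B(\xi)$, so
every supporting line of $B$ has positive slope. We put $N=1-(1-t^2)^\sigma$,
so that $\omega=y^{-\sigma}N$.

\begin{Lem}\label{str}
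Let $A+\lambda\xi'$ be a supporting line of $B(\xi')$ at $\xi>0$. Then $A\ge0$,
and there is $\nu$ with
\begin{equation}\label{cert}
\Phi-\lambda\Psi\le A+\nu t\qquad(-1\le t<1).
\end{equation}
The set $Z$ of points of equality is a finite subset of $(-1,1)$. Each
maximizing law is carried by $Z$ and has $\E\Psi=\xi$. The set $Z$ consists of
one point $t_+>0$ and of points less than $-t_+$. With $z_+=z(t_+)$,
\begin{gather}
\lambda=\Lambda(t)\equiv\frac{1-t^2}{4\sigma t^2}
\Big\{\frac AY+\frac{(1-\sigma t)N}{2x^\sigma}\Big\}\qquad(t\in Z),\label{lam}\\
\xi\ge2t_+\sinh(\sigma z_+).\label{xi}
\end{gather}
\end{Lem}

\textit{Proof}: We have $A\ge B(0)=0$. Put $\ell=\Phi-\lambda\Psi$. Every law
with mean zero has $\E\ell\le A$. A maximizing law has
$\E\ell=B(\xi)-\lambda\E\Psi\ge A$, so it has $\E\ell=A$ and $\E\Psi=\xi$. Thus
$A$ is the value at $0$ of the least concave majorant of $\ell$, and a
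supporting line at $0$ gives (\ref{cert}). The maximizing law must be carried
by $Z$, so $Z$ has points of both signs. Since $\ell\to-\infty$ at $1$ and
$\ell'\to+\infty$ at $-1$, the set $Z$ is a compact subset of $(-1,1)$. It is
finite because $\ell$ is analytic.

On $Z$ we have $\ell'=\nu$, so $A=\ell-t\ell'$. Now (\ref{lam}) follows, for
$t\ne0$, from
\begin{equation}\label{leg}
t\Phi'-\Phi=\frac{(1-\sigma t)\,\omega}2,\qquad
t\Psi'-\Psi=\frac{4\sigma t^2Y}{xy}.
\end{equation}
The functions $1/Y$ and $(1-\sigma t)/x^\sigma$ decrease in $t$. The functions
$(1-t^2)/t^2$ and $(1-t^2)N/t^2$ decrease in $|t|$, the latter because
$(1-t^2)N$ is concave in $t^2$ and vanishes at $0$. Hence
$\Lambda(t')>\Lambda(t)$ whenever $t>0$, $t'\ne0$ and $-t\le t'<t$. This gives
the stated form of $Z\setminus\{0\}$.

If $0\in Z$, then $A=\nu=0$, and
$(\ell/t)'=(t\Psi'-\Psi)(\Lambda-\lambda)/t^2>0$ on $(0,t_+)$. This is
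impossible, as $\ell/t$ vanishes at both ends. Finally,
$\xi=2\E(tY)\ge2\sinh(\sigma z_+)\,\E|t|$ and $\E|t|\ge t_+$, which proves
(\ref{xi}). \bx

The decimals below are rounded values of the displayed elementary functions.

\begin{Lem}\label{loc}
If $0<\xi\le2$ and $B(\xi)\ge G(\xi)$, then $\sigma<0.251$, and every $t\in Z$
satisfies $|t|>0.95$, $|z|>3.66$ and $N\ge1.76\sigma$.
\end{Lem}

\textit{Proof}: For a maximizing law, $\E\Phi\ge G(\xi)\ge\E G(\Psi)$. By
(\ref{neg}) we must have $\Phi>G(\Psi)$ at $t_+$. For $t>0$ we write
$\Psi=tY\cdot2(1-1/Y)$ and apply (\ref{par}) at $-t$. This gives
$G(\Psi)\ge\min\{1,tY\}(1-x^{-\sigma})$. Also
$tY(1-x^{-\sigma})\ge t(x^\sigma-1)\ge\Phi$. Therefore $\chi(t_+)>0$, where
\[
\chi=\Phi-1+x^{-\sigma}=\frac x2x^\sigma-\frac y2y^{-\sigma}+x^{-\sigma}-x .
\]
Since $\chi$ is convex in $t$ and $\chi(0)=0$, the inequality $\chi(t_0)\le0$
with $t_0>0$ implies $t_+>t_0$.

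For $0.8\le t\le0.95$ we have $x\log^3x<0.67<y|\log y|^3$, so
$\partial_\sigma^3\chi<0$. Taylor's formula in $\sigma$ gives
\[
\chi\le\frac\sigma2(c\sigma-yz),\qquad
c=\Big(1+\frac x2\Big)\log^2x-\frac y2\log^2y .
\]
So $\sigma\le yz/c$ at $t_0$ implies $t_+>t_0$. By (\ref{xi}) this in turn
implies $\sigma<\operatorname{arsinh}(1/t_0)/z(t_0)$. We apply this four times:
\[
\begin{array}{c|cccc}
t_0&0.8&0.9&0.94&0.95\\ \hline
yz/c\ \text{exceeds}&1.1&0.54&0.33&0.27\\
\operatorname{arsinh}(1/t_0)/z\ \text{is below}&0.48&0.326&0.267&0.251
\end{array}
\]
The first column applies as $\sigma<1$, and each column supplies the hypothesis
of the next. Thus $t_+>0.95$ and $\sigma<0.251$. On $Z$ it follows that
$|z|>\log39>3.66$ and $N/\sigma\ge(1-0.0975^{0.251})/0.251>1.76$. \bx

\begin{Lem}\label{end}
The inequality (\ref{OP}) holds for $r=1-\sigma$ if and only if
$B(2)\le G(2)$.
\end{Lem}

\textit{Proof}: By Lemma \ref{str}, maximizing laws come from pairs $\p,\rr$.
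So (\ref{OP}) holds if and only if $B\le G$ on $[0,2)$, and this implies
$B(2)\le G(2)$ by continuity.

Conversely, suppose that $B(2)\le G(2)$ but $B-G$ has a positive maximum on
$[0,2]$, at $\xi\in(0,2)$. Then $B$ has a supporting line of slope
$\lambda=G'(\xi)$ at $\xi$. We evaluate (\ref{lam}) at $t=t_+$, using Lemma
\ref{loc} and $xy/t^2\ge4e^{-z}$:
\[
4\lambda\ge0.749\cdot1.76\cdot2^{1-\sigma}e^{-z}>1.3\cdot2^{1-\sigma}e^{-z}.
\]
On the other hand, $v=\sigma tz$ satisfies $2\sigma\le v\le\xi/2<1$ by
(\ref{xi}). Hence $-\log(1-v)\ge v/(1-v/2)\ge v/(1-\sigma)$, and (\ref{par})
gives
\[
4G'(\xi)\le2^{1-\sigma}(1-\xi/2)^{(1-\sigma)/\sigma}\le2^{1-\sigma}e^{-tz}
<1.21\cdot2^{1-\sigma}e^{-z},
\]
because $yz<0.19$ for $t\ge0.95$. This is a contradiction. \bx

\begin{Lem}\label{mono}
If $B(2)\le G(2)$ for some $\sigma_0\in(0,1)$, then the same is true for all
$\sigma>\sigma_0$ close enough to $\sigma_0$.
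\end{Lem}

\textit{Proof}: Take $\lambda,\nu,Z$ from Lemma \ref{str} for $\sigma_0$ and
$\xi=2$. Let $d_0$ be the value of $d$ at $\sigma_0$, and put
\[
K(\sigma,t)=\frac\delta d+\frac{\lambda(\Psi-2)+(\nu-d_0)t}{d_0}.
\]
Note that $d=\sinh(\sigma h)-G(2)$. If $K(\sigma,\cdot)\ge1$, then taking means
in (\ref{delta}) shows that $B(2)\le G(2)$ for this $\sigma$. By (\ref{cert}) we
have $K(\sigma_0,\cdot)\ge1$, with equality only if $B(2)=G(2)$ and $t\in Z$.
Near $t=1$, $K$ is large uniformly in $\sigma\ge\sigma_0$, as $\Psi$ increases
with $\sigma$. By compactness it is enough to prove $\partial_\sigma K>0$ at the
points of equality, where Lemma \ref{loc} applies.

There $\sigma d'/d=\sigma h\coth(\sigma h/2)<2.01$. Also, by (\ref{leg}) and
$A\ge0$,
\[
\lambda\sigma\,\partial_\sigma\Psi=\frac{zxy}{2t}\,\lambda(t\Psi'-\Psi)
\ge W\equiv\frac{zxy(1-\sigma t)\,\omega}{4t}.
\]
So we have to show
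\begin{equation}\label{goal}
W+\sigma\,\partial_\sigma\delta>2.01\,\delta .
\end{equation}

(i) Let $t>0.95$. The quotient
\[
\frac\delta\sigma=\frac x2\int_{\log x}^he^{\sigma v}\,\mathrm dv
+\frac y2\int_{-h}^{-\log y}e^{\sigma v}\,\mathrm dv
\]
increases with $\sigma$, because $\log x\ge0$ and $-\log y\ge h$. Hence
$\sigma\,\partial_\sigma\delta\ge\delta$. From
$x(2^\sigma-x^\sigma)\le\sigma x^\sigma y$ and
$\omega\ge1.76\sigma x^\sigma$ we get
\[
\delta\le\frac y2\{\omega+(1+2h)\sigma x^\sigma\}\le1.18\,y\omega .
\]
Since $W\ge\frac12\cdot3.66\cdot0.749\,y\omega>1.37\,y\omega$, we obtain
(\ref{goal}).

(ii) Let $t<-0.95$ and $\gamma=2y^\sigma/x$. Note that
$N\le\sigma\log(1/x)\le\sigma|z|$. From $y(1+\sigma|t|)\ge2|t|(1+\sigma)$ we get
\[
\gamma W\ge(1+\sigma)|z|N\ge|z|N+N^2 .
\]
The second term of $\delta$ in (\ref{delta}) increases with $\sigma$, since
$v^{-\sigma}\log v$ increases on $[1,2]$. Differentiating the first term gives
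\[
\gamma\sigma\,\partial_\sigma\delta\ge\sigma h(2y)^\sigma+\sigma(1-N)\log(1/x)
\ge\sigma h+N-N^2 .
\]
Finally, $y(y^{-\sigma}-2^{-\sigma})\le\sigma xy^{-\sigma}$ gives
\[
\gamma\delta\le4^\sigma-1+N+\sigma\le N+2.66\,\sigma .
\]
Therefore
\[
\gamma(W+\sigma\,\partial_\sigma\delta-2.01\,\delta)
\ge(2.65\cdot1.76+0.693-2.01\cdot2.66)\,\sigma>0 .
\]
\bx

\begin{The}\label{below}
There is a constant $r_*$ with $0.78\le r_*<0.82$ such that (\ref{OP}) holds
for $0\le r\le r_*$ and fails for $r_*<r<1$.
\end{The}

\textit{Proof}: Let $\Sigma$ be the set of $\sigma\in(0,1)$ for which
(\ref{OP}) holds with $r=1-\sigma$. A counter-example persists under small
changes of $\sigma$, so $\Sigma$ is closed in $(0,1)$. By Lemmas \ref{end} and
\ref{mono}, each point of $\Sigma$ has a right neighbourhood in $\Sigma$. Hence
$\sigma\in\Sigma$ implies $[\sigma,1)\subset\Sigma$.

Let $\sigma=0.22$ and suppose $B(2)>G(2)$. By (\ref{neg}), $\Phi(t_+)>G(2)$. As
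$\Phi$ increases on $[0,1]$ and $\Phi(0.97)<0.1411<0.1414<G(2)$, we get
$t_+>0.97$. Then $t_+\sinh(\sigma z_+)>1.02$, contrary to (\ref{xi}). Thus
$0.22\in\Sigma$.

For $r=0.82$ take $\p=\{0.01,0.99\}$ and $\rr=\{0.999,0.001\}$. Then
$J_r^{(ds)}\simeq10.997<2/0.18$, so the right side of (\ref{OP}) is defined. It
is less than $(1-2^{-0.18})/0.18<0.652$, while $JS_r^{(ds)}>0.654$. Thus
$0.18\notin\Sigma$.

We conclude that $\Sigma=[\sigma_*,1)$ with $0.18<\sigma_*\le0.22$, and we put
$r_*=1-\sigma_*$. The case $r=0$ follows by continuity. \bx

\section{Concluding remarks}

Theorem \ref{main} is optimal among all bounds for $JS_r$ that depend only on
$J_q$. Bounds that use more information, such as the number $n$ or the extreme
ratios $p_j/r_j$, are not treated here.

For the dual symmetric divergences the optimal upper bound is the function
$B$, which we have described only through Lemma \ref{str}. Its extremal pairs
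are never symmetric, in contrast with Theorem \ref{main}. By Lemma \ref{end},
$1-r_*$ is the least $\sigma$ with $B(2)\le1-2^{-\sigma}$. We do not know a
closed form for this constant.

\end{document}
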